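\documentclass{amsart}

\usepackage[hmargin=3.2cm,top=3cm,bottom=3cm,includehead]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bV}{\mathbf V}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
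\numberwithin{equation}{section}

\title[Uniform bounds for the VCk equation]{Existence and uniform bounds for the Voltage-Conductance kinetic equation at every connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the nonlinear Voltage-Conductance kinetic equation has a global solution starting from a probability measure if and only if this measure has a finite first moment. Every solution satisfies $\|F(t)\|_{L^\infty}\le C\max(1,t^{-2})$, with a constant which depends neither on the initial datum nor on the connectivity. We also determine exactly the parameters for which all firing rates stay bounded, the critical connectivity included, and we find the growth rate and the profile of the solutions with unbounded firing rate. These results improve the existence theorem of \cite{FMS}. The proofs rest on a stochastic representation and on the monotone dependence of the voltage on the noise.
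\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The VCk equation}
This paper deals with existence and large time bounds for the Voltage-Conductance kinetic (VCk) equation, which describes a network of integrate-and-fire neurons, see \cite{PS}. The probability density $F(t,v,y)$ of the neurons with voltage $v$ and conductance $y$ solves
\begin{equation}\label{eq:VCk}
\partial_tF+\partial_v(JF)+\partial_y\bigl((b-y)F\bigr)-a\,\partial^2_{yy}F=0
\quad\text{in }(0,\infty)\times\OO,
\end{equation}
where $\OO:=(0,v_F)\times(0,\infty)$ and
\begin{equation}\label{eq:coeff}
J:=y(v_E-v)-y_Lv,\qquad b:=y_*+\cc\,\NN(t),\qquad a:=a_*+\cc^2\NN(t).
\end{equation}
The parameters are $v_E>v_F>0$, $y_L,a_*,y_*>0$ and the connectivity $\cc\ge0$. A neuron can reach the threshold $v_F$ only when its conductance is at least $y_F:=y_Lv_F/(v_E-v_F)$. It then spikes and is reset to $v=0$. The firing rate is
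\begin{equation}\label{eq:N}
\NN(t):=\int_{y_F}^\infty (JF)(t,v_F,y)\,dy,
\end{equation}
and the boundary conditions are
\begin{equation}\label{eq:BC}
\begin{aligned}
&F(t,0,y)=F(t,v_F,y)=0&&\text{for }y<y_F,\\
&(JF)(t,0,y)=(JF)(t,v_F,y)&&\text{for }y>y_F,\\
&(b-y)F-a\,\partial_yF=0&&\text{for }y=0.
\end{aligned}
\end{equation}
The initial datum $F_0$ is a probability measure on $\Omega:=[0,v_F)\times[0,\infty)$. We denote the moments and the partial Fisher information by
$$
m_k(t):=\int_\Omega y^k\,dF(t),\qquad m:=m_1,\qquad \II(F):=\int_\OO\frac{(\partial_yF)^2}{F}\,dvdy .
$$

\subsection{Main results}
Fonte Sanchez, Mischler and Salort \cite[Theorem~1.1]{FMS} construct a global weak solution for any $\cc\ge0$ when $F_0(1+y^2+|\log F_0|)\in L^1(\OO)$. They control its moments, entropy and Fisher information on bounded time intervals, and they point out that no bound uniform in time is obtained. Our first result gives the optimal class of initial data. Solutions are defined in Section~\ref{sec:def}, and they include the weak solutions of \cite{FMS}.

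\begin{theo}\label{th:exist}
Let $\cc\ge0$ and let $F_0$ be a probability measure on $\Omega$. The VCk equation \eqref{eq:VCk}--\eqref{eq:BC} has a global solution with initial datum $F_0$ if and only if $\int y\,dF_0<\infty$.
\end{theo}

The second result provides bounds which are uniform in time, for every connectivity and every solution.

\begin{theo}\label{th:bounds}
Let $\cc\ge0$ and let $F$ be any solution. Then $F(t)$ is a bounded function for each $t>0$. For any $k\ge0$ there is a constant $C_k$, depending only on $k,a_*,y_L,v_E,v_F$, such that
\begin{equation}\label{eq:main1}
\|y^kF(t)\|_{L^\infty}\le \frac{C_k\,m_k(t)}{(1\wedge t)^{2}}\quad\text{for all }t>0,
\qquad
\NN(t)\le\frac{C_1\,m(t)}{(1\wedge t)^{3/2}}\quad\text{for a.e. }t>0 .
\end{equation}
In particular $\sup_{t\ge1}\|F(t)\|_{L^\infty}\le C_0$, whatever $\cc$, $y_*$ and $F_0$ are. Furthermore, for all $t\ge1$,
\begin{equation}\label{eq:main2}
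\int_t^{t+1}a\,\II(F)\,ds\le C
\qquad\text{and, if }\cc>0,\qquad
\|F(t)\|_{L^\infty}\le \frac{C}{\sqrt{1+m(t)}},
\end{equation}
where $C$ depends on the parameters but not on the solution.
\end{theo}

The density therefore never concentrates, and the remaining question is whether it escapes to $y=\infty$. Set
$$
\cc_*:=\log\frac{v_E}{v_E-v_F},\qquad y_c:=\frac{y_F}{\cc_*}-y_L\in(0,y_F),\qquad \lambda:=\frac{\cc}{\cc_*}-1 .
$$

\begin{theo}\label{th:class}
There is a constant $R$, depending only on the parameters, with the following properties.

\smallskip\noindent
{\rm(1)} Assume that $\cc<\cc_*$, or that $\cc=\cc_*$ and $y_*\le y_c$. Then every solution satisfies
$$
\sup_{t\ge0}m(t)\le R\,(1+m(0)),\qquad \limsup_{t\to\infty}m(t)\le R .
$$

\noindent
{\rm(2)} For all other parameters, each solution satisfies either $\sup_{t\ge0}m(t)\le R$ or, as $t\to\infty$,
\begin{equation}\label{eq:growth}
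m(t)\sim(y_*-y_c)\,t\quad\text{if }\cc=\cc_*,\qquad\quad
m(t)\sim m_\infty e^{\lambda t}\ \text{ for some }m_\infty>0\quad\text{if }\cc>\cc_* .
\end{equation}
In particular \eqref{eq:growth} holds whenever $m(0)>R$. When \eqref{eq:growth} holds, $\NN(t)\sim m(t)/\cc_*$ outside a null set of times, and
\begin{equation}\label{eq:profile}
\Bigl\|F(t)-\frac{1}{\cc_*(v_E-v)}\,\frac{e^{-(y-m(t))^2/(2\Sigma(t))}}{\sqrt{2\pi\Sigma(t)}}\Bigr\|_{L^1(\OO)}\to0,
\qquad \Sigma(t):=\frac{2\cc^2}{\cc+\cc_*}\,m(t).
\end{equation}
\end{theo}

Thus all solutions have a bounded firing rate on $[1,\infty)$ exactly in case (1). In that case all the natural bounds of \cite{FMS} hold uniformly on the intervals $[t,t+1]$, $t\ge1$, see Remark~\ref{rem:natural}. In case (2), solutions with bounded $m$ exist for some parameters and not for others, see Proposition~\ref{prop:both}. We neither prove nor use uniqueness for the nonlinear equation, and we do not study the convergence of the solutions with bounded $m$.

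\smallskip
We now compare with the other earlier results. Solutions which are uniformly bounded in a weighted $L^\infty$ space are built in \cite[Theorem~1.1]{FM} when $(\cc+\cc^2)\|F_0\|_{L^\infty_\omega}$ is small. The closest result to \eqref{eq:main1} is the ultracontractivity estimate \cite[Theorem~1.3]{FM} for the linear equation. It is stated for exponential weights and bounded coefficients $a,b$, and it depends on their size. Our estimate needs no upper bound on $a,b$, and its exponents are those of the Kolmogorov kernel. For the linear steady state, an $L^\infty$ bound is proved in \cite{DPSZ}.

Perthame and Salort \cite{PS} obtain steady states for $\cc<v_F/v_E$ and local in time $L^q$ a priori bounds on $\NN$. They also show that the firing rate cannot stay bounded in a regime of high connectivity. The idea of combining the first moments in $v$ and $y$ comes from \cite{PS,FMS}. Carrillo, Dou and Zhou \cite{CDZ} treat a simplified model without leak ($y_L=0$) and with $y\in\R$, which can be solved by Fourier series. They find the corresponding threshold, the homogenization in $v$ and the Gaussian behaviour in $y$. In their model the firing rate always diverges at the critical connectivity. The second threshold $y_c$ is an effect of the leak. Both $\cc_*$ and $y_c$ can be read off from the classical firing frequency of a neuron with constant conductance $y$, which is $(y-y_c)/\cc_*+O(1/y)$ for large $y$.

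\smallskip
The paper is organized as follows. In Section~\ref{sec:apriori} we freeze the coefficients and study the stochastic process behind the equation, which was introduced for constant coefficients in \cite{DKXZ}. The main step is Proposition~\ref{prop:key}. Adding a bump to the noise advances the phase of the neuron by a definite amount, provided that the conductance is not reflected at $0$ during the bump. We try infinitely many disjoint time intervals and use the first one on which this is guaranteed. The argument combines the stratification method \cite{DLS} with a splitting in the spirit of \cite{Num}.

In Section~\ref{sec:trace} we deduce that the threshold is always crossed transversally, and we bound the traces. In Section~\ref{sec:def} we define solutions and show that each of them is the law of the process. Theorems~\ref{th:exist} and \ref{th:bounds} follow in Section~\ref{sec:proof1}. Section~\ref{sec:proof2} contains the proof of Theorem~\ref{th:class}. Its critical case and its asymptotic statements rely on a local limit theorem for the phase when $m$ is large.

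\section{A priori estimates}\label{sec:apriori}

In this section and the next one, the coefficients are arbitrary functions such that
$$
a,b\in L^1_{\rm loc}([0,\infty)),\qquad a\ge a_*,\qquad b\ge0 .
$$
The constants, including those implicit in $\lesssim$, depend only on $a_*,y_L,v_E,v_F$, and on $k$ when it appears. We use the standard tools of stochastic calculus as presented in \cite{RY}.

We replace the voltage by the phase
$$
\theta:=\log\frac{v_E}{v_E-v}\in[0,L),\qquad L:=\cc_*,
$$
and we identify the measures in $(v,y)$ with their images in $(\theta,y)$. A density $F$ becomes $f=(v_E-v)F$, and $\II$ is unchanged. We have
$$
J\partial_v=(y-g(\theta))\partial_\theta,\qquad g(\theta):=y_L(e^\theta-1).
$$
The function $g$ increases from $0$ to $y_F$ on $[0,L]$, it satisfies $g'\le\Lambda:=y_L+y_F$ there, and its mean value is $y_c$.

\smallskip
Let $(\theta_0,Y_0)$ be a random point of $[0,L)\times[0,\infty)$ with $\E Y_0<\infty$, and let $W$ be an independent Brownian motion. We set
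$$
\beta(t):=\int_0^te^sb(s)\,ds,\qquad A(t):=2\int_0^te^{2s}a(s)\,ds,
$$
and
\begin{equation}\label{eq:Y}
x_t:=Y_0+\beta(t)+W_{A(t)},\qquad \varrho_t:=\sup_{s\le t}(x_s)_-,\qquad Y_t:=e^{-t}(x_t+\varrho_t).
\end{equation}
Then $Y\ge0$ and $dY=(b-Y)dt+e^{-t}dW_{A(t)}+d\ell$. The martingale term has bracket $2a\,dt$, and $\ell_t:=\int_0^te^{-s}d\varrho_s$ increases only when $Y=0$. With $W_t^*:=\sup_{[0,A(t)]}|W|$, we have
\begin{equation}\label{eq:Ybound}
\ell_t\le\varrho_t\le W_t^*,\qquad x_t\le e^tY_t\le Y_0+\beta(t)+2W_t^* .
\end{equation}

The phase $\theta_t$ solves $\theta'=Y-g(\theta)$ and is reset to $0$ whenever it reaches $L$. It stays nonnegative because $g(0)=0$. We call these resets the spikes, we let $n_t$ be their number in $(0,t]$, and we define the lifted phase $\Theta_t:=\theta_t+Ln_t$. This function is continuous and $\Theta'=Y-g(\theta)$, so that
\begin{equation}\label{eq:nbound}
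Ln_t\le\theta_0+\int_0^tY_s\,ds .
\end{equation}
We write $f_t$ for the law of $(\theta_t,Y_t)$, as well as $m_k(t):=\E Y_t^k$ and $m:=m_1$.

We will often \emph{restart} the process at a time $s$. This refers to the fact that $(\theta_{s+\cdot},Y_{s+\cdot})$ is the process built from the coefficients $a(s+\cdot)$, $b(s+\cdot)$, the point $(\theta_s,Y_s)$ and the independent Brownian motion $\alpha\mapsto e^{-s}(W_{A(s)+e^{2s}\alpha}-W_{A(s)})$.

Let $\psi\in C^2([0,L]\times[0,\infty))$ be bounded with bounded derivatives, and assume $\partial_y\psi(\cdot,0)=0$. It\^o's formula gives
\begin{equation}\label{eq:Ito}
\bigl[\E\psi(\theta_r,Y_r)\bigr]_s^t=\int_s^t\E\LL_r\psi(\theta_r,Y_r)\,dr+\E\sum_{s<\tau\le t}\bigl(\psi(0,Y_\tau)-\psi(L,Y_\tau)\bigr),
\end{equation}
where $\tau$ runs over the spike times and
$$
\LL_r:=(y-g(\theta))\partial_\theta+(b(r)-y)\partial_y+a(r)\partial_{yy}^2 .
$$

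The first lemma is deterministic.

\begin{lem}\label{lem:comp}
Let $0\le Y^1\le Y^2$ be continuous on an interval of length $\delta$, and let $\Theta^1,\Theta^2$ be the associated lifted phases, with the same initial value. Let $D$ be the final value of $\Theta^2-\Theta^1$ and let $\sigma:=\int(Y^2-Y^1)$. Then
\begin{equation}\label{eq:comp1}
e^{-\Lambda\delta}\sigma\le D\le\sigma+y_F\delta .
\end{equation}
If moreover $2y_F\le y_-\le Y^1\le Y^2\le y_+$ for some constants $y_\pm$, then
\begin{equation}\label{eq:comp2}
D\le\frac{\sigma}{1-\eta}\qquad\text{as soon as}\qquad\eta:=\frac{2y_F}{y_-}\Bigl(1+\frac{\delta y_+}{L}\Bigr)<1 .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Set $D_r:=\Theta^2_r-\Theta^1_r$. Just after a time at which $D_r=0$, the two phases solve the same smooth equation with ordered sources. Hence $D_r\ge0$ throughout, and $n^2\ge n^1$. Define $g_0(\theta+jL):=g(\theta)+jy_F$ for $\theta\in[0,L)$ and $j\in\Z$. This function is nondecreasing and $\Lambda$-Lipschitz, and
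$$
D_r'=Y^2-Y^1-\bigl(g_0(\Theta^2)-g_0(\Theta^1)\bigr)+y_F(n^2-n^1).
$$
Thus $D_r'\ge Y^2-Y^1-\Lambda D_r$, which gives the lower bound in \eqref{eq:comp1}. The upper bound follows from $0\le g\le y_F$.

The same identity gives $D^*:=\sup_rD_r\le\sigma+y_F\int(n^2-n^1)$, where $n^2-n^1=\sum_j\one_{\Theta^1<jL\le\Theta^2}$. At most $1+\delta y_+/L$ integers $j$ contribute. Each one contributes only while $\Theta^1\in[jL-D^*,jL)$, hence during a time at most $2D^*/y_-$. Therefore $D^*\le\sigma+\eta D^*$.
\end{proof}

\begin{prop}\label{prop:key}
Let $t\in(0,1]$. There is a random integer $\kappa\ge1$, which is a function of $W_{|[0,A(t/2)]}$ and has a geometric law with a universal parameter, such that
\begin{equation}\label{eq:key}
\E\bigl[\one_B(\theta_t)Z\bigr]\lesssim t^{-3/2}\,|B|\;\E[\kappa^3Z]
\end{equation}
for any Borel set $B\subset[0,L)$ and any nonnegative measurable function $Z$ of $Y_t$ and of the increments of $W$ after $A(t/2)$.
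\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
{\it Step 1. Location of the bumps.} We claim that for any compact time interval $I$ of length $\delta>0$ there are $q,r>0$ such that
\begin{equation}\label{eq:whitney}
[q,q+5r]\subset A(I),\qquad r^{1/2}\,\bigl|A^{-1}([q+2r,q+3r])\bigr|\gtrsim\delta^{3/2}.
\end{equation}
Set $d_j:=(5/4)^ja_*\delta/2$. For each $j\ge0$ such that $d_j\le|A(I)|/2$, consider the two intervals $Q$ formed by the points of $A(I)$ whose distance to the left end, respectively to the right end, lies in $[d_j,d_{j+1}]$. Their length is $d_j/4$, and the concentric intervals five times longer are contained in $A(I)$. Since $A'\ge2a_*$, the intervals $Q$ cover the image of the middle half of $I$. Hence
$$
\frac\delta2\le\sum_Q|A^{-1}(Q)|\le\max_Q\bigl(|Q|^{1/2}|A^{-1}(Q)|\bigr)\sum_Q|Q|^{-1/2}.
$$
The last sum is $\lesssim\delta^{-1/2}$, and \eqref{eq:whitney} follows.

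\smallskip\noindent
{\it Step 2. Definition of $\kappa$.} We cut $[0,t/2)$ into consecutive intervals of lengths $\delta_i:=t/(2i(i+1))$, $i\ge1$, and we take $(q_i,r_i)$ from Step~1. The processes
$$
w^i(u):=r_i^{-1/2}(W_{q_i+r_iu}-W_{q_i}),\qquad0\le u\le5,
$$
are independent Brownian motions. Let $h$ be equal to $1$ on $[2,3]$, equal to $0$ outside $(1,4)$, and affine on $[1,2]$ and $[3,4]$. Set
$$
\xi_i:=\frac12\int_0^5h'\,dw^i,\qquad h_i(\alpha):=r_i^{1/2}\,h\Bigl(\frac{\alpha-q_i}{r_i}\Bigr),\qquad\widehat W^i:=W-\xi_ih_i .
$$
The variable $\xi_i$ is centered Gaussian with variance $1/2$, and $\E[\xi_iW_\alpha]=h_i(\alpha)/2$. It is thus independent of $\widehat W^i$. The events
$$
\GG_i:=\{|\xi_i|\le1\}\cap\{w^i-\xi_ih>1\text{ on }[1,4]\}
$$
are independent and have the same probability, which is positive and universal. We let $\kappa$ be the first index $i$ for which $\GG_i$ occurs. The process $w^i-\xi_ih$ and the processes $w^j$, $j\ne i$, are functions of $\widehat W^i$. Therefore
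$$
\{\kappa=i\}=\widehat\GG_i\cap\{|\xi_i|\le1\}\qquad\text{with}\quad\widehat\GG_i\in\sigma(\widehat W^i).
$$

\smallskip\noindent
{\it Step 3. Conditional estimate.} We fix $(\theta_0,Y_0,\widehat W^i)$ in $\widehat\GG_i$ and let $\xi=\xi_i$ vary in $[-1,1]$. The value $x_s$ depends on $\xi$ only when $A(s)\in[q_i+r_i,q_i+4r_i]$. For these $s$ we have $x_s>x_{A^{-1}(q_i)}$, because $\beta$ is nondecreasing and $w^i>0$ on $[1,4]$. Consequently $\varrho$ does not depend on $\xi$, and
$$
Y^\xi_s=Y_s^0+\xi\,e^{-s}h_i(A(s)).
$$
In particular $Y_t$ and $Z$ do not depend on $\xi$.

By \eqref{eq:whitney}, $\sigma_i:=\int_0^te^{-s}h_i(A(s))\,ds\gtrsim\delta_i^{3/2}$. By \eqref{eq:comp1}, the map $\xi\mapsto\Theta_t^\xi$ is increasing and its inverse is $(e^\Lambda/\sigma_i)$-Lipschitz. Moreover its range lies in an interval of length $2\sigma_i+y_F$, which meets $B+L\Z$ in a set of measure $\lesssim(1+\sigma_i)|B|$. Hence
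$$
\bigl|\{\xi\in[-1,1]:\ \theta_t^\xi\in B\}\bigr|\lesssim(1+\sigma_i^{-1})|B|\lesssim i^3t^{-3/2}|B| .
$$
The law of $\xi_i$ conditioned on $|\xi_i|\le1$ has a bounded density, so that
$$
\E[\one_B(\theta_t)Z\one_{\kappa=i}]\lesssim i^3t^{-3/2}|B|\,\E[Z\one_{\kappa=i}].
$$
Summing over $i$ gives \eqref{eq:key}.
\end{proof}

The second half of the time interval regularizes the conductance. We set
$$
\Delta(t):=A(t)-A(t/2)\ge a_*t .
$$

\begin{lem}\label{lem:1D}
Let $\FF$ be generated by $(\theta_0,Y_0)$ and $W_{|[0,A(t/2)]}$, and let $\bar u:=e^{t/2}Y_{t/2}+\beta(t)-\beta(t/2)$. Conditionally on $\FF$, the variable $U:=e^tY_t$ has a density bounded by
$$
C\,\Delta(t)^{-1/2}\exp\Bigl(-\frac{(y-\bar u)_+^2}{4\Delta(t)}\Bigr).
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:1D}]
Write $\Delta=\Delta(t)$. For $s\in[t/2,t]$ and $\alpha:=A(t)-A(s)\in[0,\Delta]$, we have
$$
X(\alpha):=x_t-x_s=w(\alpha)+\tilde\beta(\alpha).
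$$
Here $w$ is a Brownian motion independent of $\FF$, and $\tilde\beta$ is deterministic, continuous and nondecreasing, with $\tilde\beta(0)=0$ and $\tilde\beta\le\bar u$. By \eqref{eq:Y},
$$
U=\max\Bigl(\bar u+w(\Delta),\ \sup_{[0,\Delta]}X\Bigr).
$$
Let $y\ge0$, $\eps>0$ and $d:=(y-\bar u)_+$. If $U\in[y,y+\eps)$, then one of the following events occurs:

\smallskip
(i) $\bar u+w(\Delta)\in[y,y+\eps)$;

(ii) $\sup_{[\Delta/2,\Delta]}X\in[y,y+\eps)$;

(iii) $X$ first hits $y$ at a time at most $\Delta/2$, and then stays below $y+\eps$ during a time $\Delta/2$.

\smallskip\noindent
It suffices to bound the conditional probability of each of them by $C\eps\Delta^{-1/2}e^{-d^2/(4\Delta)}$. This is clear for (i). In (ii), the supremum equals $w(\Delta/2)+S$, where $S$ is independent of $w(\Delta/2)$ and $\PP(S>\bar u+d/2\,|\,\FF)\le e^{-d^2/(4\Delta)}$. The bound follows by conditioning on $S$. In (iii), the hitting has probability at most $\PP(\sup_{[0,\Delta/2]}w\ge d\,|\,\FF)\le e^{-d^2/\Delta}$. Since $\tilde\beta$ is nondecreasing, the increment of $w$ must afterwards stay below $\eps$ during a time $\Delta/2$. By the strong Markov property, this has probability $\lesssim\eps\Delta^{-1/2}$.
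\end{proof}

\begin{cor}\label{cor:density}
For $t>0$ the law $f_t$ has a density. For any $k\ge0$ and any Borel set $B\subset[0,L)$,
\begin{equation}\label{eq:density}
\E\bigl[\one_B(\theta_t)Y_t^k\bigr]\lesssim(1\wedge t)^{-3/2}|B|\,m_k(t),
\qquad\|y^kf_t\|_{L^\infty}\lesssim(1\wedge t)^{-2}m_k(t).
\end{equation}
Moreover,
\begin{equation}\label{eq:density2}
\|f_t\|_{L^\infty}\lesssim t^{-3/2}\Delta(t)^{-1/2}\qquad\text{for }t\in(0,1].
\end{equation}
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Restarting at $t-1$ if necessary, we may assume $t\le1$. Let $\overline U:=Y_0+\beta(t)+2W^*_t+A(t)^{1/2}$. Since $\kappa$ is independent of $Y_0$ and has moments of all orders,
$$
\E[\kappa^3\overline U^k]\lesssim\E\bigl(Y_0+\beta(t)+A(t)^{1/2}\bigr)^k\lesssim m_k(t).
$$
For the last inequality, we use $e^tY_t\ge x_t$ on the event $\{W_{A(t)}\ge A(t)^{1/2}\}$. As $Y_t\le\overline U$, the choice $Z=Y_t^k$ in \eqref{eq:key} gives the first bound.

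We next take $Z=Y_t^k\one_{B'}(Y_t)$ for a Borel set $B'$. The variable $\kappa$ is $\FF$-measurable and $\bar u+\Delta(t)^{1/2}\le\overline U$. Lemma~\ref{lem:1D} thus gives $\E[\kappa^3Z]\lesssim\Delta(t)^{-1/2}|B'|\,\E[\kappa^3\overline U^k]$, and the other two bounds follow.
\end{proof}

We end with the Fisher information. Let $u_t$ be the law of $(\theta_t,\pm Y_t)$ on the cylinder $\mathcal C:=(\R/L\Z)\times\R$, with an independent fair sign. We extend $g$ periodically from $[0,L)$ and set $\sgn0:=0$. Applying \eqref{eq:Ito} to the even part of a test function on $\mathcal C$, we obtain
\begin{equation}\label{eq:cyl}
\partial_tu+\Div(\bV u)=a\,\partial_{zz}^2u,\qquad\bV(t,\theta,z):=\bigl(|z|-g(\theta),\ b(t)\sgn z-z\bigr).
\end{equation}

\begin{prop}\label{prop:Fisher}
For any $s\in(0,1]$,
$$
\int_s^2a\,\II(f_t)\,dt\le C+\frac12\log\frac{A(2)}{s^3\Delta(s)} .
$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:Fisher}]
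We have $\II(f)=\sup_\phi\int(-\partial_y\phi-\phi^2/4)f$, the supremum being over smooth compactly supported $\phi$. So $\II$ is convex and lower semicontinuous, and we may assume that $(\theta_0,Y_0)$ is deterministic. All the moments of $u_t$ are then bounded on $[0,2]$.

We view $u$ and $\bV$ as periodic functions on $\R^2$. The jumps of $g$ are downward and $b\ge0$. Hence, with $\Lambda':=\Lambda+2$,
\begin{equation}\label{eq:OSL}
(\bV(p')-\bV(p''))\cdot(p'-p'')\ge-\Lambda'|p'-p''|^2,\qquad p',p''\in\R^2.
\end{equation}
Let $\Gamma_\eps$ be the Gaussian kernel of covariance $\eps^2\,{\rm Id}$, and let $u^\eps:=u*\Gamma_\eps$. The functions $u^\eps$ and $(1+b)^{-1}(\bV u)*\Gamma_\eps$ and their space derivatives decay faster than any power of $|z|$. The function $\log u^\eps$ and its gradient grow at most polynomially. These bounds are uniform in $t\in[s,2]$, and they justify the identity
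$$
\frac d{dt}\int_{\mathcal C}u^\eps\log u^\eps+a\int_{\mathcal C}\frac{(\partial_zu^\eps)^2}{u^\eps}
=\int_{\mathcal C}\bigl((\bV u)*\Gamma_\eps\bigr)\cdot\frac{\nabla u^\eps}{u^\eps}=:\mathcal R .
$$
We introduce the probability measures $\pi_p(dp'):=\Gamma_\eps(p-p')u(p')\,dp'/u^\eps(p)$ on $\R^2$. Then
$$
(\bV u)*\Gamma_\eps=u^\eps\pi_p(\bV),\qquad\nabla u^\eps=\eps^{-2}u^\eps\pi_p(p'-p).
$$
The function $\Div((\bV u)*\Gamma_\eps)=\eps^{-2}u^\eps\pi_p(\bV\cdot(p'-p))$ has zero integral over $\mathcal C$. Subtracting it and using \eqref{eq:OSL}, we get
\begin{align*}
\mathcal R&=-\frac1{2\eps^2}\int_{\mathcal C}u^\eps(p)\iint(\bV(p')-\bV(p''))\cdot(p'-p'')\,\pi_p(dp')\pi_p(dp'')\,dp\\
&\le\frac{\Lambda'}{\eps^2}\int_{\mathcal C}u^\eps(p)\,\pi_p(|p'-p|^2)\,dp=2\Lambda' .
\end{align*}

It remains to bound the entropy at both ends. At time $s$ it is at most $\log\|f_s\|_{L^\infty}$, which is controlled by \eqref{eq:density2}. At time $2$, set $\bar y:=e^{-2}(Y_0+\beta(2))$ and $d:=A(2)^{1/2}$, so that $\E|Y_2-\bar y|\lesssim d$ by \eqref{eq:Ybound}. The relative entropy of $u_2^\eps$ with respect to the probability density proportional to $\exp(-||z|-\bar y|/d)$ is nonnegative. For $\eps\le d$, this gives $-\int u_2^\eps\log u_2^\eps\le C+\log d$. We integrate over $[s,2]$ and let $\eps\to0$, using lower semicontinuity and Fatou's lemma.
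\end{proof}

\section{The trace problem}\label{sec:trace}

We first show that the grazing point $(v_F,y_F)$ is never visited. The argument is a one-sided version of Bulinskaya's lemma \cite{Bul}.

\begin{prop}\label{prop:graze}
Almost surely, $Y_\tau>y_F$ at every spike time $\tau$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:graze}]
At a spike time the left derivative $Y_\tau-y_F$ of $\Theta$ is nonnegative. Suppose that it vanishes at some spike $\tau\in(s,t]$, with $s>0$. Then $L-\theta_r=o(\tau-r)$ as $r\uparrow\tau$, and therefore
$$
\frac1\eps\int_s^t\one_{\theta_r>L-\eps}\,dr\to\infty\qquad\text{as }\eps\to0 .
$$
By \eqref{eq:density}, the left side has a bounded expectation. Fatou's lemma shows that this event is negligible. We then let $s\to0$ and $t\to\infty$.
\end{proof}

The flux measure $j:=\E\sum_\tau\delta_{(\tau,Y_\tau)}$ is thus carried by $(0,\infty)\times(y_F,\infty)$. Let $\eta_\eps^+$ and $\eta^-_\eps$ be smooth probability densities supported in $(L-\eps,L)$ and in $(0,\eps)$ respectively.

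\begin{prop}\label{prop:trace}
As $\eps\to0$, the averages $\int\eta_\eps^\pm(\theta)f_t(\theta,y)\,d\theta$ converge weakly-$*$ in $L^\infty((s,\infty)\times\R_+)$, for every $s>0$, to some functions $\gamma_\pm\ge0$. These traces vanish for $y<y_F$, and
\begin{equation}\label{eq:flux}
j=(y-y_F)\gamma_+\,dtdy=y\,\gamma_-\,dtdy .
\end{equation}
For $k\ge0$ and a.e. $t>0$, they satisfy
\begin{equation}\label{eq:tracebound}
\|\gamma_\pm(t)\|_{L^\infty}\lesssim(1\wedge t)^{-2},\qquad\int_0^\infty y^k\gamma_\pm(t,y)\,dy\lesssim(1\wedge t)^{-3/2}m_k(t).
\end{equation}
The time marginal of $j$ has a density $N\in L^1_{\rm loc}([0,\infty))$, with $\int_0^tN=\E n_t$ and
\begin{equation}\label{eq:Nbound}
N(t)\lesssim(1\wedge t)^{-3/2}m(t).
\end{equation}
Finally, for $0<s<t$,
\begin{equation}\label{eq:Nlim}
\int_s^tN\,dr=\lim_{\eps\to0}\int_s^t\E\bigl[\eta^+_\eps(\theta_r)(Y_r-g(\theta_r))\bigr]dr .
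\end{equation}
\end{prop}

In the original variables, the vanishing for $y<y_F$ and \eqref{eq:flux} are the first two conditions in \eqref{eq:BC}, and $N$ is the integral in \eqref{eq:N}.

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
Let $\psi_\eps(\theta):=\int_0^\theta\eta_\eps^+$. Then $\psi_\eps(L)=1$, and $\psi_\eps\to0$ boundedly on $[0,L)$. We apply \eqref{eq:Ito} to $\psi_\eps(\theta)\chi(y)$, where $\chi\in C_c^\infty((0,\infty))$ or $\chi=1$. This gives
$$
\int_{(s,t]\times\R_+}\chi\,dj=\lim_{\eps\to0}\int_s^t\E\bigl[\eta_\eps^+(\theta_r)(Y_r-g(\theta_r))\chi(Y_r)\bigr]dr,
$$
and in particular \eqref{eq:Nlim}. By \eqref{eq:density}, the averages satisfy the bounds \eqref{eq:tracebound}. They therefore have weak-$*$ limit points $\gamma_+\ge0$, which satisfy the same bounds. The identity above shows that $j=(y-y_F)\gamma_+\,dtdy$. This determines $\gamma_+$ and shows that it vanishes for $y<y_F$. For $\gamma_-$ we argue in the same way with $\psi_\eps(\theta):=-\int_\theta^L\eta_\eps^-$. The statements on $N$ follow from \eqref{eq:nbound}, \eqref{eq:flux} and \eqref{eq:tracebound}.
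\end{proof}

\section{Definition of solution, representation and stability results}\label{sec:def}

We use a weak notion of solution, which involves no moment, entropy or regularity condition.

\begin{definition}\label{def:sol}
A global solution with initial datum $F_0$ consists of a Borel family $(F(t))_{t\ge0}$ of probability measures on $\Omega$, with $F(0)=F_0$, and of a nonnegative measure $j$ on $(0,\infty)\times(y_F,\infty)$ whose time marginal has a density $\NN\in L^1_{\rm loc}([0,\infty))$. With $a,b$ given by \eqref{eq:coeff}, we require
\begin{equation}\label{eq:weak}
\begin{aligned}
\int\psi\,dF(t)-\int\psi\,dF_0={}&\int_0^t\!\!\int\bigl(J\partial_v\psi+(b-y)\partial_y\psi+a\,\partial^2_{yy}\psi\bigr)\,dF(s)\,ds\\
&+\int_{(0,t]\times(y_F,\infty)}\bigl(\psi(0,y)-\psi(v_F,y)\bigr)\,dj
\end{aligned}
\end{equation}
for all $t>0$ and all $\psi\in C_c^2([0,v_F]\times[0,\infty))$ such that $\partial_y\psi(\cdot,0)=0$.
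\end{definition}

A weak solution in the sense of \cite[Definition~4.1]{FMS} is a solution in this sense, with $j$ equal to its outgoing flux. To see it, take product test functions there and integrate the diffusion term by parts once more.

\smallskip
We will use the superposition principle of Trevisan \cite[Theorem~2.5]{Tre}, which reads as follows. Let $\mathcal A_t=\mathbf a:\nabla^2+\mathbf b\cdot\nabla$ have Borel coefficients on $(0,T)\times\R^d$, with $\mathbf a$ symmetric and nonnegative. Let $(\nu_t)_{t\in[0,T]}$ be a narrowly continuous curve of probability measures which solves $\partial_t\nu=\mathcal A_t^*\nu$ and satisfies $\int_0^T\!\int(|\mathbf a|+|\mathbf b|)\,d\nu_tdt<\infty$. Then the martingale problem for $\mathcal A_t$ has a solution with continuous paths whose law at each time $t\in[0,T]$ is $\nu_t$.

\begin{theo}\label{th:rep}
Let $(F,j)$ be a solution. Then $m(0)<\infty$. Moreover $F(t)$ is the law, and $j$ is the flux measure, of the process of Section~\ref{sec:apriori} with coefficients \eqref{eq:coeff} and initial law $F_0$.
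\end{theo}

\begin{proof}[Proof of Theorem~\ref{th:rep}]
We fix $T>0$ and work in the variables $(\theta,y)$. By \eqref{eq:weak}, the curve $F$ is narrowly continuous on $[0,L]\times[0,\infty)$.

\smallskip\noindent
{\it Step 1. Integrability.} We take $\psi=\theta\chi(y/r)$ in \eqref{eq:weak}, where $r\ge1$ and $\chi$ is a smooth nonnegative cutoff equal to $1$ on $[0,1]$. The terms which contain a derivative of $\chi$ are bounded by $C(1+a+b)$, and the boundary term is bounded by $C\int_0^T\NN$. Letting $r\to\infty$, we obtain $\int_0^Tm<\infty$.

\smallskip\noindent
{\it Step 2. The conductance.} As in Section~\ref{sec:apriori}, the even extension $u$ of $F$ solves \eqref{eq:cyl}. We embed the cylinder $\mathcal C$ in $\R^3$ and extend the coefficients by zero. By Step~1, the superposition principle applies. It provides a continuous process which stays on $\mathcal C$ and has law $u_t$ at time $t$. Its angular component has no martingale part, and we lift it continuously to $\widetilde\Theta$, with $\theta_0:=\widetilde\Theta_0\in[0,L)$. Calling $Z$ the other component, we have
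$$
\widetilde\Theta'=|Z|-g(\widetilde\Theta)\quad\text{a.e.},\qquad dZ=(b\sgn Z-Z)\,dt+d\mathcal M,\qquad d\langle\mathcal M\rangle=2a\,dt,
$$
where $\mathcal M$ is a continuous martingale. By the occupation times formula, $Z$ spends zero time at $0$. Tanaka's formula for $Y:=|Z|$ then gives
$$
e^tY_t=Y_0+\beta(t)+\int_0^te^s\sgn(Z_s)\,d\mathcal M_s+\int_0^te^s\,d\ell_s,
$$
where $\ell$ is continuous, nondecreasing and grows only when $Y=0$. The stochastic integral has the deterministic bracket $A(t)$. By L\'evy's theorem, it equals $W_{A(t)}$ for a Brownian motion $W$ independent of $(\theta_0,Y_0)$. By Skorokhod's lemma, $Y$ is given by \eqref{eq:Y}. In particular $m(0)\le e^tm(t)$, and $m(0)<\infty$ by Step~1.

\smallskip\noindent
{\it Step 3. The phase.} Let $\Theta$ be the lifted phase of Section~\ref{sec:apriori} built from $\theta_0$ and $Y$. In an open cell $(iL,(i+1)L)$ the equation for $\widetilde\Theta$ is smooth. The lower end cannot be reached from inside the cell, because $\widetilde\Theta'\ge-\Lambda(\widetilde\Theta-iL)$ there. If $\theta_0>0$, we thus have $\widetilde\Theta=\Theta$ up to the first spike. At that time $Y>y_F$ by Proposition~\ref{prop:graze}, so both functions enter the next cell at once. By induction, $\widetilde\Theta=\Theta$ on $[0,T]$. The same argument applies if $\theta_0=0$ and $\widetilde\Theta>0$ on $(0,T]$.

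There remains the event $\mathcal E$ that $\theta_0=0$ and $\widetilde\Theta\le0$ on an initial interval. Almost everywhere on $\{t:\widetilde\Theta_t=0\}$ we have $0=\widetilde\Theta'=Y$, so this set of times is negligible. On $\mathcal E$, the mean value of $\widetilde\Theta\bmod L$ over $(0,\eps)$ therefore tends to $L$. Consequently
$$
\frac1\eps\int_0^\eps\!\!\int\theta\,dF(t)\,dt\to\int\theta\,dF_0+L\,\PP(\mathcal E),
$$
and narrow continuity forces $\PP(\mathcal E)=0$. This proves that $F(t)=f_t$. Finally, the test functions $\theta\chi(y)$ in \eqref{eq:weak} and \eqref{eq:Ito} show that the two flux measures agree.
\end{proof}

\begin{lem}\label{lem:stab}
Let $(a^p,b^p)$ be a sequence of coefficients as in Section~\ref{sec:apriori}, whose primitives converge uniformly on $[0,1]$ to those of $(a,b)$. Build the processes from the same $(\theta_0,Y_0,W)$. Then $n_t^p\to n_t$ almost surely, for each $t\in(0,1]$.
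\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
An integration by parts shows that $\beta^p\to\beta$ and $A^p\to A$ uniformly. By \eqref{eq:Y}, $Y^p\to Y$ uniformly. Almost surely, all the spikes of the limit process are transversal by Proposition~\ref{prop:graze}, and $t$ is not a spike time since $\PP(\theta_t=0)=0$. The solutions of the smooth equation $\theta'=Y-y_L(e^\theta-1)$ depend continuously on $Y$ and on the starting time. So does their first hitting time of $L$ when the crossing is transversal. By induction, the finitely many spike times in $(0,t)$ converge. After the last one the limit phase stays away from $L$ up to time $t$, so $n_t^p=n_t$ for large $p$.
\end{proof}

\section{Proof of Theorems~\ref{th:exist} and \ref{th:bounds}}\label{sec:proof1}

From now on the constants may also depend on $\cc$ and $y_*$. Unless otherwise stated, they do not depend on the solution. We write $X\simeq X'$ when $X\lesssim X'\lesssim X$.

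\subsection{A fixed point problem}
The condition $m(0)<\infty$ is necessary by Theorem~\ref{th:rep}. We now assume it. It suffices to build a solution on $[0,1]$ with $m(1)<\infty$, since the construction can then be repeated. We fix $(\theta_0,Y_0)$ with law $F_0$ and an independent Brownian motion $W$.

Let $S$ be absolutely continuous and nondecreasing on $[0,1]$, with $S(0)=0$. We run the process with $a=a_*+\cc^2S'$ and $b=y_*+\cc S'$, and we set
$$
(\Upsilon S)(t):=\E n_t .
$$
Since $\beta(t)+A(t)\lesssim1+S(t)$, the bounds \eqref{eq:Ybound} and \eqref{eq:nbound} give
$$
(\Upsilon S)(t)\le K_0+K_0\int_0^tS,
$$
for a constant $K_0$ which depends on $m(0)$. The inequality $S(t)\le K_0e^{K_0t}$ is therefore preserved by $\Upsilon$. For all $S$ satisfying it, \eqref{eq:Ybound} gives
$$
\sup_{[0,1]}Y\le Y^*:=Y_0+K_1+2\sup_{[0,K_1]}|W|,
$$
where $K_1$ does not depend on $S$. By \eqref{eq:nbound} and \eqref{eq:Nbound},
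$$
(\Upsilon S)(t)\le\omega(t):=\E\Bigl\lfloor\frac{\theta_0+tY^*}{L}\Bigr\rfloor,\qquad0\le(\Upsilon S)'(t)\le K_2\,t^{-3/2},
$$
with $K_2:=C\,\E Y^*$. Since $\theta_0<L$, dominated convergence gives $\omega(t)\to0$ as $t\to0$.

Let $\KK$ be the set of the functions $S\in C([0,1])$ such that
$$
0\le S(t)\le\min\bigl(\omega(t),K_0e^{K_0t}\bigr),\qquad0\le S(t)-S(s)\le K_2\int_s^tr^{-3/2}dr\quad(0<s<t\le1).
$$
This set is nonempty and convex, and it is compact by the Arzel\`a--Ascoli theorem. Its elements are absolutely continuous, and $\Upsilon(\KK)\subset\KK$. If $S^p\to S$ in $\KK$, then $\Upsilon S^p\to\Upsilon S$ pointwise, by Lemma~\ref{lem:stab} and the domination $n^p_t\le1+Y^*/L$. The convergence is uniform by compactness.

The Schauder theorem provides a fixed point $S$. Then $\NN:=S'$ is the density of the time marginal of the flux measure, and \eqref{eq:Ito} is exactly \eqref{eq:weak}. Since $m(1)\le\E Y^*<\infty$, Theorem~\ref{th:exist} is proved. \qed

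\subsection{Uniform estimates}
Let $F$ be any solution, represented by Theorem~\ref{th:rep}. The estimates \eqref{eq:main1} are then \eqref{eq:density} and \eqref{eq:Nbound}, whose constants do not depend on $a$ and $b$.

To prove \eqref{eq:main2}, we compare the coefficients with $m$. Set $\mu(t):=\E\theta_t\in[0,L]$ and $\bar\ell(t):=\E\ell_t$. Taking expectations in the equations for $Y$ and $\Theta$, we find
\begin{equation}\label{eq:mmu}
dm=(y_*+\cc\NN-m)\,dt+d\bar\ell,\qquad d\mu=\bigl(m-\E g(\theta_t)-L\NN\bigr)dt .
\end{equation}
The firing rate cancels in the combination $z:=m+\cc\mu/L$, which satisfies $m\le z\le m+\cc$ and
\begin{equation}\label{eq:z}
dz=\Bigl(y_*+\lambda m-\frac\cc L\,\E g(\theta_t)\Bigr)dt+d\bar\ell .
\end{equation}

\begin{lem}\label{lem:window}
For $0\le s\le t\le s+1$, we have
\begin{equation}\label{eq:window}
e^{-1}m(s)\le m(t)\lesssim1+m(s),\qquad\bar\ell(t)-\bar\ell(s)\lesssim(1+m(s))^{1/2}.
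\end{equation}
If $\cc>0$ and $t\ge1$, then for any interval $I\subset[t-1,t+1]$,
\begin{equation}\label{eq:ab}
C^{-1}|I|\,m(t)-C\le\int_Ia\,,\ \int_Ib\le C(1+m(t)).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
The second identity in \eqref{eq:mmu} gives, for any bounded interval $I$,
\begin{equation}\label{eq:Nm}
\Bigl|L\int_I\NN-\int_Im\Bigr|\le L+y_F|I| .
\end{equation}
Restarting at $s$ and using \eqref{eq:Ybound}, we get $m(t)\ge e^{s-t}m(s)$ and
$$
\bar\ell(t)-\bar\ell(s)\lesssim\Bigl(\int_s^ta\Bigr)^{1/2}\lesssim\Bigl(1+\int_s^tm\Bigr)^{1/2}.
$$
Then \eqref{eq:z} yields $z(t)\le z(s)+C+C\int_s^tz$, and the Gronwall lemma gives \eqref{eq:window}. In particular $1+m\simeq1+m(t)$ on $[t-1,t+1]$. Together with \eqref{eq:Nm}, this proves \eqref{eq:ab}.
\end{proof}

Let $t\ge1$ and restart at $t-1$. If $\cc>0$, then \eqref{eq:ab} and $a\ge a_*$ show that the restarted process has $\Delta(1)\simeq A(2)\simeq1+m(t)$. If $\cc=0$, these two quantities are constants. Proposition~\ref{prop:Fisher} with $s=1$ and \eqref{eq:density2} now give \eqref{eq:main2}. Theorem~\ref{th:bounds} is proved. \qed

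\begin{rem}\label{rem:natural}
By \eqref{eq:Nm}, $e^{-t}\beta(t)+e^{-2t}A(t)\lesssim1+\sup_{[0,t]}m$. Hence \eqref{eq:Ybound} gives, for $k\ge1$,
$$
m_k(t)^{1/k}\le e^{-t}m_k(0)^{1/k}+C(k)\Bigl(1+\sup_{[0,t]}m\Bigr).
$$
Assume that $m$ is bounded and $m_2(0)<\infty$. Then the natural bounds \cite[Propositions~2.1--2.3]{FMS} hold on $[t,t+1]$ with constants independent of $t\ge1$. The entropy is controlled by \eqref{eq:main1} and the inequality $F(\log F)_-\le yF+e^{-y}$. The Fisher information is controlled by \eqref{eq:main2}. The boundary terms are controlled by \eqref{eq:tracebound}, since $J_+\log(J_-/J_+)\le J_-\le v_Ey$ in the notation of \cite{FMS}.
\end{rem}

\begin{rem}
The solutions also have the time continuity stated in \cite{FMS}, although we do not use it. According to \cite[Theorem~3.3]{FMS}, a nonnegative distributional solution of \eqref{eq:VCk} with $a,b\in L^1$ and $a\ge a_*$ is continuous in $L^1(\OO)$, provided that $\sup_t\int F(1+y+|\log F|)$ and $\int a\,\II(F)\,dt$ are finite. By the estimates above, every solution thus belongs to $C((0,\infty);L^1(\OO))$.

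If $F_0\in L^1(\OO)$, continuity also holds at $t=0$. Freezing the coefficients, we may indeed assume by linearity and density that $F_0\in C_c(\OO)$. For each path $W$ and small $t$, the map $(\theta_0,Y_0)\mapsto(\theta_t,Y_t)$ is then a diffeomorphism near the support of $F_0$, and it tends to the identity in $C^1$. It remains to average over $W$.
\end{rem}

\section{Proof of Theorem~\ref{th:class}}\label{sec:proof2}

\subsection{About large solutions}
In this subsection $\cc>0$. We say that a number is \emph{large} if it exceeds a suitable constant depending only on the parameters. When $m$ is large, the noise produced by the network makes the phase almost uniform and almost independent of the conductance. Let $\rho_t(y):=\int_0^Lf_t(\theta,y)\,d\theta$.

\begin{prop}\label{prop:equi}
If $t\ge1$ and $M:=m(t)$ is large, then for a.e. $\theta\in(0,L)$,
\begin{equation}\label{eq:equi}
\int_0^\infty\Bigl(1+\frac yM\Bigr)\Bigl|f_t(\theta,y)-\frac{\rho_t(y)}L\Bigr|\,dy\lesssim M^{-1/5}.
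\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:equi}]
We restart at $t-1$, so that $t=1$, and we set $\delta:=M^{-1/5}\le1/4$. We will prove that
\begin{equation}\label{eq:equi2}
\Bigl|\E\bigl[\one_B(\theta_1)\Psi(Y_1)\bigr]-\frac{|B|}L\,\E\Psi(Y_1)\Bigr|\lesssim\delta\,|B|
\end{equation}
for all Borel sets $B\subset[0,L)$ and all Borel functions with $|\Psi(y)|\le1+y/M$. Then \eqref{eq:equi} follows by letting $\Psi$ run over a countable norming family.

\smallskip\noindent
{\it Step 1. A large bump.} We cut $[1-\delta,1]$ into three equal parts. By \eqref{eq:ab}, their images under $A$ have lengths between $\delta M/C$ and $CM$. Let $h$ be the continuous function which vanishes outside $A([1-\delta,1])$, equals a constant $H>0$ on the middle image, and is affine on the other two. We choose $H$ so that $\int(h')^2=1$. Then $\delta M\lesssim H^2\lesssim M$, and
$$
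\sigma:=\int_0^1e^{-s}h(A(s))\,ds\gtrsim\delta H\gtrsim(\delta^3M)^{1/2}=\delta^{-1}.
$$
The variable $\xi:=\int h'\,dW$ is a standard Gaussian, independent of $\widehat W:=W-\xi h$. We set
$$
\widehat\GG:=\Bigl\{\sup_{[A(1/2),A(1)]}|\widehat W-\widehat W_{A(1/2)}|\le M^{3/4}\Bigr\},\qquad\GG:=\widehat\GG\cap\{|\xi|\le M^{1/4}\}.
$$
The event $\GG$ depends only on the increments of $W$ after $A(1/2)$. The supremum above has expectation $\lesssim M^{1/2}$, so $\PP(\GG^c)\lesssim M^{-1/4}$.

\smallskip\noindent
{\it Step 2. The good event.} We fix $(\theta_0,Y_0,\widehat W)$ in $\widehat\GG$ and let $\xi$ vary in $[-M^{1/4},M^{1/4}]$. The oscillation of $W$ on $[A(1/2),A(1)]$ is $\lesssim M^{3/4}$. On the other hand $\beta(s)-\beta(1/2)\simeq M$ for $s\in[3/4,1]$, by \eqref{eq:ab}. Hence
$$
Y_s\simeq Y_{1/2}+M\qquad\text{for }s\in[3/4,1].
$$
In particular $\varrho$ is constant on $[3/4,1]$. Therefore $Y_s^\xi=Y_s^0+\xi e^{-s}h(A(s))$, and $Y_1$ does not depend on $\xi$. We apply Lemma~\ref{lem:comp} on $[1-\delta,1]$, with $\eta\lesssim M^{-1}+\delta\lesssim\delta$. It shows that $\xi\mapsto\Theta_1^\xi$ is bi-Lipschitz, with derivative $\sigma(1+O(\delta))$.

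Let $p$ be the standard Gaussian density composed with the inverse of this map, and extended by zero outside its range. A change of variables gives $\sigma^{-1}\int p=1+O(\delta)$. It also shows that the conditional density of $\theta_1$, given $(\theta_0,Y_0,\widehat W)$ and $\GG$, is
$$
(1+O(\delta))\,\sigma^{-1}\sum_{i\in\Z}p(\theta+iL).
$$
The function $p$ is unimodal, and its total variation is at most $1$. The sum thus differs from $L^{-1}\int p$ by at most $1$. Since $\sigma^{-1}\lesssim\delta$, the conditional density equals $L^{-1}+O(\delta)$. As $\E|\Psi(Y_1)|\le2$, the contribution of $\GG$ to \eqref{eq:equi2} is $\lesssim\delta|B|$.

\smallskip\noindent
{\it Step 3. The bad event.} Let $Z:=(1+Y_1/M)\one_{\GG^c}$. By Proposition~\ref{prop:key} and $\kappa\ge1$, the contribution of $\GG^c$ to \eqref{eq:equi2} is $\lesssim|B|\,\E[\kappa^3Z]$. We have $Y_1\le Y_0+\beta(1)+2W_1^*$ and $\E Y_0+\beta(1)+A(1)\lesssim M$. Moreover $\kappa$, $Y_0$ and $\GG$ are independent. Hence
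$$
\E[\kappa^3Z]\lesssim\PP(\GG^c)+M^{-1}\E[\kappa^3W_1^*]\lesssim M^{-1/4}+M^{-1/2}\lesssim\delta ,
$$
which completes the proof of \eqref{eq:equi2}.
\end{proof}

We also need to know that the reflection at $y=0$ is negligible.

\begin{lem}\label{lem:tail}
There is $\eps_0>0$ such that, if $t\ge1$ and $M:=m(t)$ is large, then
$$
\PP\Bigl(\inf_{[t,t+1]}Y<\eps_0M\Bigr)+\bar\ell(t+1)-\bar\ell(t)\le Ce^{-M/C}.
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
We restart at $t-1$. For $s\in[1,2]$ we have $e^sY_s\ge\beta(1)-W_2^*$, where $\beta(1)\gtrsim M$ and $A(2)\lesssim M$ by \eqref{eq:ab}. The Gaussian tail of $W_2^*$ gives the bound on the probability. Outside the event in question $\ell_2-\ell_1$ vanishes, and on it $\ell_2-\ell_1\le W_2^*$. We conclude with the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The noncritical connectivities}
By \eqref{eq:z}, $dz=(\lambda z+O(1))dt+d\bar\ell$. With \eqref{eq:window}, we obtain for any $\cc\ge0$
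\begin{equation}\label{eq:step}
|z(t+s)-e^{\lambda s}z(t)|\lesssim1+z(t)^{1/2},\qquad t\ge0,\quad0\le s\le1 .
\end{equation}
For $\zeta:=z^{1/2}$, this implies $|\zeta(t+s)-e^{\lambda s/2}\zeta(t)|\le C$.

If $\cc<\cc_*$, then $\lambda<0$ and iteration gives $\zeta(t)\le e^{\lambda t/2}\zeta(0)+C$. This proves (1) in that case.

If $\cc>\cc_*$, then $\lambda>0$. Summing the increments of $e^{-\lambda t/2}\zeta(t)$, we see that this function has a limit $\zeta_\infty\ge0$, and that
$$
|\zeta(t)-\zeta_\infty e^{\lambda t/2}|\le C\qquad\text{for all }t\ge0 .
$$
Either $\zeta_\infty=0$ and $\sup m\le C^2$, or \eqref{eq:growth} holds with $m_\infty=\zeta_\infty^2$.

\subsection{The critical connectivity}
We now assume $\cc=\cc_*$ and set $\tilde g:=g-y_c$, which has mean zero on $(0,L)$. Equation \eqref{eq:z} becomes
\begin{equation}\label{eq:zcrit}
dz=\bigl(y_*-y_c-\E\tilde g(\theta_t)\bigr)dt+d\bar\ell .
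\end{equation}
To settle the endpoint $y_*=y_c$, we need the sign of the term in $\tilde g$.

\begin{prop}\label{prop:crit}
If $t\ge1$ and $M:=m(t)$ is large, then
$$
y_*-y_c-\frac CM\le z(t+1)-z(t)\le y_*-y_c-\frac1{CM}.
$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Let $G$ be the primitive of $\tilde g$ with mean zero on $(0,L)$. It satisfies $G(0)=G(L)$. We fix a smooth, positive and nonincreasing function $\Phi$ on $[0,\infty)$, which is constant near $0$ and equal to $1/x$ for $x\ge\eps_0$. We set $\phi(y):=M^{-1}\Phi(y/M)$. Then
$$
|\phi|+|y\phi'|\lesssim M^{-1},\qquad|\phi'|\lesssim M^{-2},\qquad|\phi''|\lesssim M^{-3},
$$
and $y\phi$ is bounded and equal to $1$ for $y\ge\eps_0M$. We apply \eqref{eq:Ito} to $G(\theta)\phi(y)$. There is no jump term, and we get
$$
\int_t^{t+1}\E[\tilde g\,Y\phi]\,ds=\int_t^{t+1}\E[\tilde g\,g\,\phi]\,ds+\bigl[\E[G\phi]\bigr]_t^{t+1}-\int_t^{t+1}\E\bigl[G\,\bigl((b-Y)\phi'+a\phi''\bigr)\bigr]ds .
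$$

By Lemma~\ref{lem:tail}, the left side is $\int_t^{t+1}\E\tilde g\,ds+O(e^{-M/C})$. Proposition~\ref{prop:equi} applies at every $s\in[t,t+1]$, because $m(s)\simeq M$. Since $G$ has mean zero and $\int_t^{t+1}(a+b)\lesssim M$, it shows that the two terms containing $G$ are $O(M^{-6/5})$. It also gives
$$
\E[\tilde g\,g\,\phi]=\varsigma\,\E\phi(Y_s)+O(M^{-6/5}),\qquad\varsigma:=\frac1L\int_0^L\tilde g\,g=\frac1L\int_0^L\tilde g^2>0 .
$$
Finally $\E\phi(Y_s)\simeq M^{-1}$, because $\PP(Y_s\le2m(s))\ge1/2$. For large $M$ we have thus obtained $\int_t^{t+1}\E\tilde g\,ds\simeq M^{-1}$. We conclude with \eqref{eq:zcrit} and Lemma~\ref{lem:tail}.
\end{proof}

Set $z_i:=z(i)$ for the integers $i\ge1$. We choose $R'$ so that Proposition~\ref{prop:crit} applies at time $i$ whenever $z_i\ge R'$. By \eqref{eq:window}, there is $R''\ge R'$ such that $z_i<R'$ implies $z_{i+1}\le R''$.

Assume $y_*\le y_c$. Then $z_{i+1}\le z_i-1/(Cz_i)$ whenever $z_i\ge R'$. Hence $z_i\le\max(z_1,R'')$ for all $i$. Moreover the sequence falls below $R'$ after finitely many steps, and from then on it never exceeds $R''$. With \eqref{eq:window}, this completes the proof of (1).

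Assume $y_*>y_c$. Increasing $R'$, we have $z_{i+1}\ge z_i+(y_*-y_c)/2$ whenever $z_i\ge R'$. If $z_i<R'$ for all $i\ge1$, then $\sup_{t\ge0}m\le eR'$ by \eqref{eq:window}. Otherwise $z_i\to\infty$, and Proposition~\ref{prop:crit} gives $z_{i+1}-z_i\to y_*-y_c$. With \eqref{eq:step}, this proves \eqref{eq:growth}.

\subsection{The firing rate and the profile}
We assume that \eqref{eq:growth} holds, so that $\cc>0$ and $m(t)\to\infty$. By Proposition~\ref{prop:equi}, for large $r$ the integrand in \eqref{eq:Nlim} equals $m(r)/L+O(m(r)^{4/5})$, uniformly in $\eps$. Therefore
\begin{equation}\label{eq:Nasym}
\NN(t)=\frac{m(t)}{\cc_*}+O\bigl(m(t)^{4/5}\bigr)\qquad\text{for a.e. large }t .
\end{equation}

The same proposition gives $\|f_t-\rho_t/L\|_{L^1}\to0$, and it remains to identify $\rho_t$. Consider the Gaussian variable $X_t:=e^{-t}(\beta(t)+W_{A(t)})$. We have $Y_t-X_t=e^{-t}(Y_0+\varrho_t)\ge0$, and Lemma~\ref{lem:tail} gives
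$$
\epsilon(t):=\E(Y_t-X_t)=e^{-t}m(0)+\int_0^te^{s-t}\,d\bar\ell(s)\to0 .
$$
By the same lemma, $\varrho$ is constant on $[t-1,t]$ with a probability tending to $1$. On that event
$$
Y_t=X_t+e^{-1}(Y_{t-1}-X_{t-1}).
$$
Conditionally on the past up to time $t-1$, the last term is a known shift, and $X_t$ is Gaussian with variance $\gtrsim1$. The total variation distance between the laws of $Y_t$ and $X_t$ is thus at most $C\epsilon(t-1)+o(1)$, which tends to $0$.

The mean of $X_t$ is $m(t)-\epsilon(t)$. By \eqref{eq:Nasym} and \eqref{eq:growth}, its variance is
$$
2\int_0^te^{2(s-t)}a(s)\,ds\sim\frac{2\cc^2}{\cc_*(2+\lambda)}\,m(t)=\Sigma(t).
$$
Hence $\rho_t$ is asymptotic in $L^1$ to the Gaussian density with mean $m(t)$ and variance $\Sigma(t)$. Since $F=f/(v_E-v)$, we obtain \eqref{eq:profile}. Theorem~\ref{th:class} is proved. \qed

\subsection{The two alternatives}
In case (2) of Theorem~\ref{th:class} there are always solutions with $m(t)\to\infty$. We finally show that solutions with bounded $m$ may or may not exist.

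\begin{prop}\label{prop:both}
{\rm(a)} Fix $y_L,v_E,v_F$, any $\cc\ge0$ and $y_*<y_F$. If $a_*$ is small enough, then $m$ is bounded for every solution starting from $\delta_{(0,0)}$.

\noindent
{\rm(b)} There is $p_0>0$, depending only on $a_*,y_L,v_E,v_F$, with the following property. If $\cc\ge\cc_*$ and $y_*+p_0(\cc-\cc_*)>y_F$, then every solution satisfies \eqref{eq:growth}.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:both}]
(a) Here the constants do not depend on $a_*$. Suppose that $\int_{(T-1)_+}^T\NN$ reaches the value $a_*$, and let $T$ be the first such time. Then $e^{-t}\beta(t)\le y_*+2\cc a_*$ and $e^{-2t}A(t)\le(1+4\cc^2)a_*$ for $t\le T$. By \eqref{eq:Ybound}, on $[(T-1)_+,T]$ we have
$$
Y\le\overline Y:=y_*+2\cc a_*+C\sqrt{a_*}\,\Xi,
$$
where $\Xi$ has the law of $\sup_{[0,1]}|W|$. The number of spikes in this interval is at most $(1+\overline Y/L)\one_{\overline Y>y_F}$. Taking expectations gives $a_*\le Ce^{-1/(Ca_*)}$ for small $a_*$, which is impossible. The bounds on $\beta$ and $A$ therefore hold for all times, and $m$ is bounded by \eqref{eq:Ybound}.

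(b) We restart at an arbitrary time $t$. Then $\Theta_1\ge\int_0^1e^{-s}W_{A(s)}\,ds-y_F$. Since $A(s)\ge2a_*s$, the integral is a centered Gaussian variable whose variance is at least a universal multiple of $a_*$. Hence $\int_t^{t+1}\NN\ge\PP(\Theta_1\ge L)\ge p_0$ for some $p_0>0$ as in the statement. Adding the two identities in \eqref{eq:mmu}, we get
$$
(m+\mu)(t+1)-(m+\mu)(t)\ge y_*+p_0(\cc-\cc_*)-y_F>0 .
$$
So $m$ is unbounded, and Theorem~\ref{th:class} gives \eqref{eq:growth}.
\end{proof}

\end{document}
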